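# Kimura's bouquet criterion and induced cycles of length divisible by three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura proved that strongly disjoint sets of bouquets detect all nonzero Betti numbers of the edge ideal of a chordal graph. We determine exactly which pyramid-free graphs have this property in every multidegree: those in which every induced cycle has length divisible by three. Pyramid-free graphs include all perfect, all triangle-free and all claw-free graphs. For the graphs that have the property, we express every multigraded Betti number as the rank of a signed incidence matrix of bouquets. We also extend the known nonvanishing theorem for weakly chordal graphs to a strictly larger class, again with an exact formula.

## 1. Introduction

Let G be a finite simple graph on V and let 𝕜 be a field. For W ⊆ V, write β_{i,W}(G) for the multigraded Betti number of 𝕜[V]/I(G), where I(G) is the edge ideal.

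A *biclique system of size j* in G is a partition of V into sets A₁, B₁, …, A_j, B_j such that:

- each A_p is complete to B_p;
- there are a_p ∈ A_p and b_p ∈ B_p for which a₁b₁, …, a_jb_j is an induced matching.

It is a *bouquet system* if every A_p is a single vertex, called a root. Bouquet systems are Kimura's strongly disjoint sets of bouquets covering V.

### Previous results

Kimura [K1] proved that a bouquet system of size j in G[W] forces β_{|W|−j,W}(G) ≠ 0. Her main theorem is the converse for chordal graphs; the multigraded form is noted in [K2]. She also computed the Betti numbers of forests. In [K2] she showed that a biclique system already forces nonvanishing.

To my knowledge, the strongest extension of her chordal theorem is due to Martínez-Bernal and Pizá-Morales [MP, Theorem 3.4]. They proved that the biclique condition is also necessary for *weakly chordal* graphs, those with no induced cycle of length at least five in the graph or its complement. The regularity and projective dimension for this class were found by Woodroofe [W] and by Nguyen and Vu [NV]. On the topological side, Adamaszek and Stacho [AS] showed that induced matchings generate the homology of the independence complex of a chordal graph.

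### New results

A *hole* is an induced cycle of length at least four. A *pyramid* consists of a triangle, an apex outside it, and three paths from the apex to the three vertices of the triangle. The paths meet only at the apex, at most one has length one, and there are no other edges. A graph is *pyramid-free* if it has no induced pyramid. Every pyramid contains an odd hole, a triangle and a claw, so perfect graphs, triangle-free graphs and claw-free graphs are pyramid-free.

Define a matrix **B**_j(G) as follows. Its rows are the maximal independent sets R = {r₁, …, r_j} of size j. Its columns are the induced matchings M = {a₁b₁, …, a_jb_j}. After fixing orderings, the entry is

$$\det\big([a_q=r_p]-[b_q=r_p]\big)_{p,q}.$$

This is ±1 if R contains an end of each edge of M, and 0 otherwise. In the first case R is the root set of a bouquet system: assign each matching partner to its own root, and every other vertex outside R to an adjacent root. Conversely, every bouquet system gives such a pair (R, M).

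**Theorem A.** *For a pyramid-free graph G, the following are equivalent.*

1. *Every induced cycle of G has length divisible by 3.*
2. *For all W and j, β_{|W|−j,W}(G) = rank_𝕜* **B**_j(G[W]).
3. *For all W and j, β_{|W|−j,W}(G) ≠ 0 if and only if G[W] has a bouquet system of size j.*

Let 𝒯 be the class of pyramid-free graphs satisfying (1). It contains all chordal graphs. It also contains the graph obtained from an arbitrary graph by replacing each edge with a path of length three, and the line graph of that graph. These examples are not weakly chordal when the original graph has a cycle.

**Corollary.** *If G ∈ 𝒯, then the Betti numbers of 𝕜[V]/I(G) do not depend on 𝕜. The regularity is the induced matching number of G, and the projective dimension is the largest size of a minimal vertex cover.*

An edge uv is a *co-pair edge* if N[u] ∪ N[v] has a partition (A, B) with u ∈ A, v ∈ B and A complete to B. Let 𝒲 be the class of graphs that can be reduced to a member of 𝒯 by successively deleting co-pair edges.

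Let **C**_j(G) be the matrix whose rows are the biclique systems of size j, whose columns are the induced matchings of size j, and whose entries are det([a_q ∈ A_p] − [b_q ∈ A_p]).

**Theorem B.** *The class 𝒲 contains 𝒯 and all weakly chordal graphs. For G ∈ 𝒲 and all W and j,*

$$\beta_{|W|-j,W}(G)=\operatorname{rank}_{\Bbbk}\mathbf C_j(G[W]).$$

*In particular, this number is nonzero if and only if G[W] has a biclique system of size j.*

Thus Theorem A strictly extends Kimura's chordal criterion, and Theorem B strictly extends that of [MP]. The main ingredient is a structure theorem for 𝒯, proved in Section 3. I expect Theorem A to hold without the pyramid-free hypothesis, but I do not prove this.

**Conventions.** Congruences are modulo 3. We write x ∼ y for adjacency. For a vertex set X, N(X) is the set of vertices outside X with a neighbour in X, and N[X] = X ∪ N(X). A vertex y is *dominated* by x ≠ y if N[y] ⊆ N[x]. The interior of a path P is P°. A *path through X* is an induced path with interior in X. Two sets are *anticomplete* if they are disjoint and no edge joins them.

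## 2. Homological reductions

Let Λ(G) be the augmented chain complex of the independence complex of G. We write an oriented independent set as v₁∧⋯∧v_j and give it degree j. Denote the homology by ℋ(G) = ⊕ℋ_j(G). Hochster's formula says

$$\beta_{|W|-j,W}(G)=\dim_{\Bbbk}\mathcal H_j(G[W]).$$

An induced matching M gives the *matching cycle* z_M = (a₁−b₁)∧⋯∧(a_j−b_j), as in [J, AS]. A maximal independent set R, which we call a *facet*, gives the cocycle R\* that reads off the coefficient of R. The entries of **B**_j(G) are the values R\*(z_M).

Call G *good* if the matching cycles span its homology and the facet cocycles span its cohomology. For a good graph, dim ℋ_j(G) = rank **B**_j(G). The empty graph is good. So is any graph with an isolated vertex, since its homology vanishes.

For a vertex x there is a long exact sequence

$$\cdots\to\mathcal H(G-N[x])\xrightarrow{\alpha}\mathcal H(G-x)\to\mathcal H(G)\xrightarrow{\mathrm{lk}_x}\mathcal H(G-N[x])\xrightarrow{\alpha}\cdots$$

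Here lk_x(x∧c + c′) = c for chains c, c′ avoiding x. For an independent set F, let lk_F be the composite of the maps lk_x, x ∈ F, in a fixed order. These maps commute with inclusions of induced subgraphs.

Consider two conditions at x.

- **(a)** ker α is contained in the sum, over y ∈ N(x), of the images of ℋ(G − N[x] − N[y]) → ℋ(G − N[x]).
- **(b)** If z ∈ ℋ(G − x) is annihilated by all facets of G − x that meet N(x), then z ∈ im α.

**Lemma 2.1.** *A good graph satisfies (a) and (b) at every vertex. Conversely, if all proper induced subgraphs of G are good and (a), (b) hold at one vertex, then G is good.*

*Proof.* The facets of G are the sets R ∪ {x} with R a facet of G − N[x], together with the facets of G − x that meet N(x).

Suppose G is good. Then ker α = im lk_x is spanned by links of matching cycles, which gives (a). A class as in (b) is annihilated by all facets of G, so it vanishes in ℋ(G). This gives (b).

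For the converse, let z ∈ ℋ(G). By (a), lk_x z is a combination of cycles z_M, each lying in some G − N[x] − N[y]. Subtracting the corresponding matching cycles (x−y)∧z_M leaves a class from the good graph G − x. Hence matching cycles span ℋ(G).

If all facets of G annihilate z, then lk_x z = 0 because G − N[x] is good. So z comes from G − x, and (b) gives z = 0. Hence the facets span the cohomology. ∎

We use two elementary facts. The first is standard; see [E, A].

**Splitting.** If N(c) is a clique, the maps lk_x give an isomorphism

$$\mathcal H(G)\cong\bigoplus_{x\in N(c)}\mathcal H(G-N[x]),$$

with inverse (m_x) ↦ Σ(x−c)∧m_x. Indeed, Λ(G − N(c)) is acyclic, and the quotient by it is ⊕ x∧Λ(G − N[x]).

**Swapping.** Let R be a facet and c ∈ R. Let T ⊆ N[c] be the set of vertices that can be added to R − c while keeping it independent. If T is a clique, every R − c + t with t ∈ T is a facet. The coboundary of (R − c)\* then shows that R\* is cohomologous to a signed sum of the (R − c + t)\* with t ∈ T − c.

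We now define two configurations. In each, the listed vertices and cliques are pairwise disjoint.

A *corridor* consists of vertices x, y₁, …, y_k, with k ≥ 2, and cliques B₁, A₂, B₂, …, A_k, B_k such that:

- y₁ ∼ x and N(y₁) ⊆ N[x] ∪ B₁;
- N(y_i) = A_i ∪ B_i for i ≥ 2;
- B_i is complete to A_{i+1} for i < k, and B_k ⊆ N(x).

An *arch* consists of a vertex w, cliques Q, Q′ ⊆ N(w), and vertices a_i, b_i and nonempty cliques Y_i outside N[w], for 1 ≤ i ≤ k with k ≥ 1, such that:

- N(a₁) = Q ∪ Y₁, and N(a_i) = {b_{i−1}} ∪ Y_i for i > 1;
- N(b_k) = Y_k ∪ Q′, and N(b_i) = Y_i ∪ {a_{i+1}} for i < k.

**Proposition 2.2.** *Suppose all proper induced subgraphs of G are good. If G has a dominated vertex, a corridor or an arch, then G is good.*

*Proof.* In each case we verify (a) and (b) at one vertex.

**Dominated vertex.** Suppose x dominates y. Then G − N[x] − N[y] = G − N[x], which gives (a) at x. Every facet of G − x meets N[y] − x ⊆ N(x), which gives (b).

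**Corridor.** In G − N[x], the neighbours of y_k lie in the clique A_k, so we may split at y_k. After deleting N[v_k] for a vertex v_k ∈ A_k, the set B_{k−1} has disappeared. We may therefore continue splitting at y_{k−1}, …, y₂. Thus ℋ(G − N[x]) is spanned by cycles

$$(v_k-y_k)\wedge\cdots\wedge(v_2-y_2)\wedge m,$$

where v_i ∈ A_i and m avoids N[v₂] ⊇ B₁. These cycles avoid N[y₁], which proves (a) at x.

Now let R be a facet of G − x missing N(x). Then y₁ ∉ R, so R meets B₁. Any facet that meets B_i but not B_{i+1} contains y_{i+1}, and swapping y_{i+1} expresses it through facets meeting B_{i+1}. Repeating this expresses R\* through facets meeting B_k ⊆ N(x). Since G − x is good, the facets meeting N(x) span its cohomology. This proves (b).

**Arch.** Put G₀ = G − N[w]. Let F range over the independent sets consisting of one vertex from each Y_i. Splitting at a₁, …, a_k gives an isomorphism

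$$\Phi=(\mathrm{lk}_F)_F:\ \mathcal H(G_0)\to\bigoplus_F\mathcal H(G_0-N[F]).$$

For s ∈ N(w), the same holds for G_s = G₀ − N[s], with F restricted to subsets of G_s. To see this, split at a₁, …, a_k if s ∉ Q, and at b_k, …, b₁ otherwise.

Let z ∈ ker α. Condition (a) at w in the good graph G − N[F] expresses lk_F z as a sum of classes from the graphs G_s − N[F], with s ∈ N(w) ∖ N(F). Lift each summand to a class in ℋ(G_s) whose other Φ-components vanish. Summing over F and s gives z, since Φ is injective. This proves (a) at w.

For (b), we first show that the cohomology of G − w is spanned by the facets that meet Q ∪ Q′ or meet every Y_i. Let R be a facet missing Q ∪ Q′.

- If R meets Y_i but not Y_{i+1}, then a_{i+1} ∈ R, and we swap it into Y_{i+1}. If R meets Y_{i+1} but not Y_i, we swap b_i into Y_i. This handles all R meeting some Y_i.
- If R meets no Y_i, it contains a₁, b_k and exactly one of each pair b_i, a_{i+1}. Take the least i with b_i ∈ R. Then a_i ∈ R, and b_i prevents any vertex of Y_i from replacing it. Swapping a_i replaces it by b_{i−1}, which lowers i, or by vertices of Q if i = 1.

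Now let z be as in (b). Condition (b) in G − N[F] shows that lk_F z comes from ℋ(G₀ − N[F]). Since Φ is surjective, we may subtract an element of im α to make every lk_F z vanish. The resulting class is annihilated by the spanning set just found, so it is zero. ∎

## 3. The structure theorem

**Theorem C.** *Every nonempty graph in 𝒯 has an isolated vertex, a dominated vertex, a corridor or an arch.*

The proof uses the method of star cutsets and wheels from structural graph theory; see [V] for a survey. We often use that there is no induced C₄, so the common neighbours of two nonadjacent vertices form a clique.

Let G ∈ 𝒯 be nonempty, with no isolated or dominated vertex. Then G is not complete. Choose a vertex w and a component D of G − N[w] with |D| minimum over all such choices. Put

$$S=N(D)\subseteq N(w),\qquad \Gamma=G[D\cup S\cup\{w\}].$$

From now on we work in Γ. Vertices of D have the same neighbours in Γ as in G.

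### 3.1. Neighbourhoods

**Lemma 3.1.**

1. *No v ∈ D ∪ S satisfies S ⊆ N[v].*
2. *If x dominates y in Γ, then x, y ∈ S.*
3. *Γ − N[v] is connected for every v.*

*Proof.* (1) Otherwise every component of D − N[v] is a component of G − N[v] smaller than D. Hence D ⊆ N[v]. Every vertex of D − v is then dominated by v, so D = {v}. Now S consists of common neighbours of v and w, so it is a clique. Thus v is isolated or dominated, a contradiction.

(2) We have y ∉ D, and y ≠ w by (1). So y ∈ S. It is adjacent to w and to a vertex of D, which forces x ∈ S.

(3) This is clear for v = w. For v ≠ w, minimality of D shows that every component of Γ − N[v] meets S ∪ {w}. This settles the case v ∈ D.

Let v ∈ S. Every component contains some s ∈ S. It also meets D, since a neighbour of s in D cannot be adjacent to v.

Each vertex of D ∩ N(v) has a neighbour in some component, as it is not dominated. It has neighbours in only one. Otherwise take paths from it to w through two components. Each has length ≡ 1, because it forms a hole with v, and together they form a hole of length ≡ 2.

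Assign each vertex of D to the component that contains it or is adjacent to it. If there are two components, some edge xy of D has its ends assigned to different components E and E′. Then x, y ∈ N(v). The triangle vxy, the edge vw, and paths from x and y to w through E and E′ form a pyramid, a contradiction. ∎

**Lemma 3.2.** *If H is a hole and v ∉ H, the neighbours of v on H form a subpath with at most three vertices, possibly empty.*

*Proof.* Call H *bad for v* if this fails. A *v-sector* is a subpath of H between consecutive neighbours of v. It is *short* if it is an edge, and *long* otherwise.

If H is bad, each v-sector forms an induced cycle with v and so has length ≡ 1. Three neighbours with exactly one short sector would give a pyramid. Therefore:

> (∗) On a hole that is bad for it, a vertex has either three pairwise nonadjacent neighbours, or 3m neighbours with m ≥ 2.

Fix v. Call its neighbours on a hole *spokes*, and call v-sectors simply *sectors*. Suppose H is bad for v, with the least possible number n of spokes. By (∗):

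> (†) No hole avoiding v has as its spokes exactly those of H with one removed.

Number the sectors cyclically and colour them by their numbers modulo 3. Let H^k be the union of the sectors of colour k, including their ends. Put C = Γ − N[v]. We will show that N[C] ∩ H lies in one H^k.

Let q ∈ C − H have a neighbour in H. Call q a *pin* if its only neighbour in H is a spoke. Otherwise call it *minor* if its neighbours in H lie in one sector, and *major* if they do not. A minor vertex has a neighbour inside a long sector or is adjacent to both ends of a short one, so its sector is unique.

**Step 1.** *If q is major, it is adjacent to no spoke, and the sectors follow the periodic pattern short, short, long. Each end of a long sector is joined to q by a path of length ≡ 2 through that sector.*

If H were not bad for q, the neighbours of q would be three consecutive vertices with a spoke in the middle. Replacing that spoke by q contradicts (†). So H is bad for q.

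Call a q-sector T *active* if T° contains a spoke. Such a T forms a hole with q. It does not contain all the spokes, since q is major. By minimality of n, its spokes form a subpath with ν(T) ≤ 3 vertices. The spokes interior to no active q-sector are adjacent to q, so they form a clique. By (∗), there are at least two active q-sectors.

An active T gives two induced paths from v to q, one through each end of T. Since T has length ≡ 1, their lengths have sum ≡ −ν(T).

Let T, T′ be any two active q-sectors. By (∗) for q, one of the two arcs of H between them has length at least two. Call the two paths through the ends of this arc *outer*. They form a hole, so their lengths satisfy γ + γ′ ≡ 0.

The interior of the outer path of T′ is anticomplete to T, with one possible exception. The exception is that T and T′ share an end h, and all spokes of T′ are within distance one of h. In that case call T′ *tight*. Define tightness of T symmetrically.

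Suppose both are tight. Then both neighbours of h on H are spokes, so h is a spoke and ν(T) = ν(T′) = 2. The path v h q has length two, so γ ≡ γ′ ≡ 2, a contradiction.

We may thus assume that T′ is not tight. Its outer path forms a hole with each of the two paths of T. These two paths therefore have congruent lengths, both ≡ ν(T). Moreover ν(T) ≠ 2, since otherwise the three paths form a pyramid with apex q. It follows that T is not tight: otherwise ν(T) = 1 and its path through h has length three.

The same reasoning now applies to T′. We get ν(T) + ν(T′) ≡ 0 with both terms in {1, 3}. Hence both equal 3, and all four paths have length ≡ 0.

A spoke adjacent to q would lie outside T ∪ T′, and would form a hole of length ≡ 2 with one of these four paths. So there is no such spoke. Consequently the spokes fall into consecutive triples, one inside each active q-sector. This proves Step 1.

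Give a minor vertex the colour of its sector, and a major vertex the common colour of the long sectors. The neighbours on H of a vertex of colour k lie in H^k, and are not contained in either of the other two sets H^l.

**Step 2.** *Let q, q′ ∈ C − H have neighbours in H. Suppose they are joined by an induced path P in C − H whose interior has no neighbour in H.*

- *(i) If both are pins, their spokes are equal or adjacent.*
- *(ii) If q is coloured and q′ is a pin, then q is minor and the spoke of q′ is an end of its sector.*
- *(iii) If both are coloured, their colours agree.*

If (i) fails, P extends to a path of length ≡ 1 between the two spokes. Both arcs of H between them then have length ≡ 2, which is impossible.

Suppose q is major. It suffices to rule out that all neighbours of q′ on H are spokes. Such neighbours would lie in one of the triples from Step 1. Choose one of them, y, taking an end of the triple if possible.

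Consider the path from y along P to q. Together with v and the path from q to an end of another triple, it forms a hole. So its length is ≡ 2. Now return from q to y using the path from Step 1 to an end of the triple of y, taking y itself if it is an end. This gives a hole of length ≡ 2 + 2 if y is an end, and ≡ 2 + 2 + 1 if y is the middle. Both are impossible.

Finally, suppose q is minor, and q′ is either minor in another sector or a pin outside the sector of q. Then P forms an induced cycle with each of the two arcs of H between the neighbours of q and those of q′. Each cycle misses a spoke, so its spokes form a subpath with at most three vertices. Together the two cycles contain all the spokes, and the spoke of a pin lies on both. By (∗), the only possibility is that n = 6, q′ is minor, and each cycle has three spokes. The colours then agree.

**Step 3.** *The neighbours on H of any component Q of C − H lie in one H^k.*

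First suppose Q has no coloured vertex. If it has pins at distinct nonadjacent spokes, take a shortest path in Q between two such pins. Its interior contains a pin by (i). By minimality, all its interior pins are at the common neighbour y on H of the two spokes. Replacing y by the path contradicts (†). Hence the neighbours of Q lie in one sector.

Now suppose Q has a coloured vertex and the assertion fails. Take a shortest path P in Q from a coloured vertex q, of some colour k, to a vertex q′ with a neighbour in H − H^k. No interior vertex is coloured, and all interior pins have their spokes in H^k.

By (ii) and (iii), there is an interior pin. By (i) and (ii), q is minor and all interior pins are at ends of its sector T. Let y be the spoke of the last interior pin, and let T′ be the other sector at y. Again by (i) and (ii), q′ is minor in T′ or is a pin at the other end of T′.

Thus (T ∪ P ∪ T′) − y contains an induced path between the ends of T ∪ T′. With the rest of H it forms a hole contradicting (†). This proves Step 3.

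**Conclusion.** The set C consists of the components of C − H and the interiors of the long sectors. It is connected, so Step 3 gives N[C] ∩ H ⊆ H^k for some k.

This excludes n = 3, where all three sectors are long. So n ≥ 6, and there are two spokes outside H^k at distance at least three on H. They have no neighbour in C, so v dominates them. By Lemma 3.1(2), they and v belong to S.

In particular, the lemma holds for v = w. Hence every hole, whether or not it contains w, meets S within a subpath of three vertices. This contradicts the existence of the two spokes just found. ∎

**Lemma 3.3.** *If x₁x₂x₃x₄ is an induced path in N(c), then c dominates some x_i.*

*Proof.* Suppose not. An *(i,j)-path* is a path from x_i to x_j through Γ − N[c]. For nonadjacent x_i and x_j, such paths exist by Lemma 3.1(3). Each forms a hole with c, so its length is ≡ 1 and at least four. Lemma 3.2 gives the following.

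- On a (1,3)-path, x₂ has no interior neighbour, and the only possible interior neighbour of x₄ is the last interior vertex.
- On a (1,4)-path, the only possible interior neighbours of x₂ and x₃ are the first and last interior vertices, respectively. Exactly one of these two adjacencies occurs: neither would give a hole of length ≡ 1, and both would give one of length ≡ 2.

By symmetry, take a (1,4)-path P whose first interior vertex r is adjacent to x₂. Take a (1,3)-path P′ with first interior vertex r′. Then r′ ≠ r, so r′ ∉ P°.

The set P′° − r′ is anticomplete to P°, since otherwise some (1,3)-path would begin with x₁r. Also r′ has no neighbour in P° − r, since otherwise some (1,4)-path would have neither adjacency. So rr′ is the only possible edge between the two interiors.

If x₄ has no neighbour in P′°, then P ∪ P′, with x₁ omitted when r ∼ r′, induces a hole. The neighbours r and x₃ of x₂ on it contradict Lemma 3.2.

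Otherwise P′° is the interior of a (1,4)-path P″. If r ≁ r′, then P ∪ P″ is a hole of length ≡ 2. If r ∼ r′, then x₂ r r′ ⋯ x₄ is a (2,4)-path of length ≡ 2. Both are impossible. ∎

### 3.2. Attachments to a hole

Let H = h₀h₁⋯h_{n−1} be a hole, where n now denotes its length. An *attachment* is a vertex x ∈ N(H). Its neighbours on H form an interval I(x). We call x a *single*, *double* or *triple* according to |I(x)|.

The *position* of x is the midpoint of I(x), an integer or half-integer modulo n. Distances between attachments are distances between their positions around H. Two attachments are *aligned* if their distance is an integer multiple of three. This is an equivalence relation.

An attachment is *free* if no vertex of H dominates it. Let X_j consist of h_j and the triples at position j. It is a clique, because its members are common neighbours of h_{j−1} and h_{j+1}.

Two doubles at distance one are nonadjacent. Otherwise they could replace their common neighbour on H, giving a hole of length n + 1.

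**Lemma 3.4.** *Let x, y be attachments at distance greater than one, joined by a path P of length λ through Γ − N[H]. If one is a triple and the other a double, assume that the double is free. Then x and y are aligned, and |I(x)| + |I(y)| ≡ 2λ.*

*Proof.* Either the intervals are disjoint and are not two adjacent single vertices, or both have at least two vertices and they share just an end. In both cases P forms an induced cycle with each of the two arcs between the intervals. Both arcs therefore have length ≡ −λ − 2. Adding their lengths gives the stated congruence. Subtracting gives 2d ≡ 0, where d is the distance.

It remains to show that d is an integer. Otherwise we may assume that y is a double and x is not. If x is a single, H ∪ P is a pyramid. If x is a triple, deleting the middle vertex of I(x) from H ∪ P leaves a pyramid with apex x, unless x ∼ y and the intervals share an end h_j. In that case h_{j−1}, x, y, h_{j+1} induce a path in N(h_j) that contradicts Lemma 3.3. ∎

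**Lemma 3.5.** *For each component K of Γ − N[H], the vertices of N(K) are aligned and occupy at least two positions.*

*Proof.* All vertices of N(K) are free. Suppose two of them have distance greater than one. By Lemma 3.4 they are aligned and at distance at least three. Any other vertex of N(K) has distance greater than one from one of them, so it too is aligned with them.

Otherwise all the positions lie in an arc of length one. By Lemma 3.1(3), no vertex of H is adjacent to all of N(K). Hence N(K) contains singles a, b with I(a) = {u} and I(b) = {v} for an edge uv of H, and N(K) ⊆ N(u) ∪ N(v). In particular, K is a component of Γ − N[u] − N[v].

Let P be a path from a to b through K. Let P′ = H − {u, v}, with ends a′ ∼ u and b′ ∼ v. These paths are anticomplete, and both have length ≡ 0.

Take a path R from b to b′ through Γ − N[v]. Lemma 3.2, applied to the hole R + v, shows that u has no neighbour on R. So R° lies in a component L of Γ − N[u] − N[v]. We have L ≠ K, because b′ has no neighbour in K.

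Suppose a′ has a neighbour in L, and take a path R₁ from b to a′ through L. It forms a hole with u and v, so its length is ≡ 0. By Lemma 3.2, the only neighbour of a on this hole is u. Then P ∪ R₁ ∪ {u} is a hole of length ≡ 2, a contradiction.

So a′ has no neighbour in L, and hence L is anticomplete to P′°. If a had a neighbour in L, a path from a to b′ through L would have length ≡ 0. With P′ and u it would form a hole of length ≡ 2.

It follows that P ∪ R ∪ P′ ∪ {u} is a hole. On it v has the pairwise nonadjacent neighbours u, b, b′, contrary to Lemma 3.2. ∎

An *ear* is a path through Γ − N[H] between aligned attachments at distinct positions. Its ends are free. It forms two holes, H₁ and H₂, with the two arcs between the intervals of its ends.

**Lemma 3.6.** *Every attachment x ∈ D ∪ {w} is an end of an ear.*

*Proof.* By Lemmas 3.1(2) and 3.3, x is not dominated and N(x) contains no induced four-vertex path. We find a neighbour x′ ∉ H of x that has no neighbour in I(x).

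If x is a single or triple at position j, take x′ ∈ N(x) ∖ N[h_j]. In the triple case, an edge from x′ to I(x) would give an induced C₄ or four-vertex path in N(x).

If I(x) = {h, h′}, take a ∈ N(x) ∖ N[h′] and b ∈ N(x) ∖ N[h]. One of them works, since otherwise a, h, h′, b induce a C₄ or a four-vertex path.

If x′ ∉ N[H], apply Lemma 3.5 to its component. Otherwise x and x′ are free attachments with disjoint intervals. Their distance exceeds one because there is no induced C₄. By Lemma 3.4, xx′ is an ear. ∎

### 3.3. Proof of Theorem C

Call a hole *admissible* if it avoids w and contains at most two neighbours of w.

**Case 1: there is no admissible hole.**

By Lemma 3.1(1), S contains two nonadjacent vertices. Joining them through D gives a hole H with h₀ = w and h₂, …, h_{n−2} ∈ D.

Let x ∈ D be an attachment, and take an ear from x to some y. Its interior lies in D. If both H₁ and H₂ contain w, then I(y) = {w}. Otherwise w has three consecutive neighbours on one of them. These must be h_{−1}, y, h₁, so y is a triple at position 0. In both cases the position of x is a multiple of three.

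Every attachment in S is adjacent to h₀. So those with a neighbour in H ∩ D are triples at positions ±1. We obtain an arch in G by taking

$$Q=X_1,\quad Q'=X_{-1},\quad a_i=h_{3i-1},\quad Y_i=X_{3i},\quad b_i=h_{3i+1}\qquad(1\le i\le n/3-1).$$

**Case 2: there is an admissible hole.**

We choose an admissible hole H and sets Z and Σ as follows.

- Suppose some admissible H has a nonempty connected set Z ⊆ Γ − N[H] with w ∈ N[Z]. Choose the pair (H, Z) with |Z| maximum, and put Σ = N(Z). Then Z is a component of Γ − N[H].
- Otherwise N[w] ⊆ N[H] for every admissible H. Take any such H. By Lemma 3.6, w is an end of an ear, which must be a single edge wt. Put Z = ∅ and Σ = {w, t}.

In both cases w ∈ Z ∪ Σ, and Σ consists of aligned free attachments occupying at least two positions. The choice also gives:

> (‡) Every admissible hole disjoint from Z ∪ Σ contains a neighbour of each vertex of Σ.

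Call an ear *stray* if it has an end in D and its ends are not aligned with Σ. Say that σ ∈ Σ *touches* an end x of a stray ear if σ ∼ x or I(x) ⊆ I(σ). Their distance is then ½ or 1, by Lemma 3.4 in the first case and directly in the second.

Let P be a stray ear. Its ends are not in Σ. By Lemma 3.5, P° is anticomplete to Z ∪ Σ. So its holes H₁ and H₂ avoid Z ∪ Σ.

The vertex w has at most one neighbour on P. Hence H₁ and H₂ are admissible, unless w is a double in Σ adjacent to an end of P. In that exceptional case w touches an end.

If H₁ and H₂ are admissible, then every σ ∈ Σ touches an end of P. Indeed, if σ is adjacent to neither end, then (‡) forces I(σ) to meet both arcs. So I(σ) contains the interval of an end.

We now locate the ends of stray ears. There are three possibilities.

*(A) Σ consists of doubles.* Some σ touches an end x of each stray ear. Their distance cannot be one, since they would then be adjacent doubles at distance one. So it is ½.

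*(B) Σ contains a single σ, at position j.* Then σ touches an end x of each stray ear, and necessarily σ ∼ x. This x is not a single, as that would give an induced C₄. So x is a double at j ± ½ or a triple at j ± 1.

All such ends lie on the same side of j. For suppose x lies on the positive side and x′ on the negative side. If x ∼ x′, then h_{j−1} x′ x h_{j+1} is an induced path in N(h_j). If x ≁ x′, then x′ σ x h_{j+1} is one. Both contradict Lemma 3.3.

*(C) Σ consists of triples.* We show that there is no stray ear. Take σ, σ′ ∈ Σ at distinct positions, joined by a path of length λ through Z. Lemma 3.4 gives λ ≡ 0, so Z ≠ ∅.

Given a stray ear, σ and σ′ touch different ends, and neither is adjacent to the end touched by the other. One of the two arcs of the ear contains at most one vertex of I(σ). So σ has at most two neighbours on the corresponding hole, say H₁.

By (‡), Z is a component of Γ − N[H₁]. Thus σ and σ′ are aligned on H₁ by Lemma 3.5. Their positions there are distinct, since they have no common neighbour on H₁. Their total number of neighbours on H₁ is even by alignment, and divisible by three by Lemma 3.4. But it lies between 2 and 5, a contradiction.

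By Lemma 3.6, every attachment in D is aligned with Σ or is an end of a stray ear. So in all three cases we can label H such that every attachment in D ∪ Σ has its position in

$$J=\{-1,-\tfrac12,0\}+3\mathbb Z,$$

and such that w has position 0 or −½ if w ∈ Σ. Then h₁, …, h_{n−2} ∈ D.

Any remaining attachment s lies in S ∖ Σ, and its existence forces w ∈ Σ. The vertex w is free, is not a triple, and is adjacent to s. By Lemma 3.4, s is aligned with w or within distance one of it.

If w is a double, that distance cannot equal one, so the position of s lies in J. If w is a single, s cannot be a single at position 1, as that gives an induced C₄. So the only possible attachments with position outside J are doubles at ½ and triples at 1. These are adjacent to h₀.

Put

$$k=n/3,\quad x=h_0,\quad y_i=h_{3i-2},\quad A_i=X_{3i-3}\ (i\ge2),\quad B_i=X_{3i-1}.$$

The y_i lie in D, so their neighbourhoods in G are as required for a corridor. Also B_k ⊆ N(x).

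It remains to show that B_i is complete to A_{i+1} for i < k. Let j = 3i − 1, and suppose that triples p at j and p′ at j + 1 are nonadjacent. Then h_{j−1} p h_{j+1} p′ is an induced path in N(h_j). Since h_j ∈ D dominates no vertex, this contradicts Lemma 3.3. So G has a corridor. ∎

## 4. Proofs of the main results

**Proof of Theorem A.** The class 𝒯 is closed under induced subgraphs. By Theorem C, Proposition 2.2 and induction, all its members are good. Hochster's formula gives (1) ⇒ (2). The description of the nonzero entries of **B**_j gives (2) ⇒ (3).

Suppose G[W] is a hole of length 3k ± 1. Its independence complex is homotopy equivalent to the sphere S^{k−1} by [Ko], so β_{|W|−k,W}(G) = 1. A bouquet system of size k would require |W| ≤ 3k, since each bouquet has at most three vertices. It would also require |W| ≥ 3k, since it contains an induced matching of size k. So there is no such system, and (3) ⇒ (1). ∎

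**Proof of the Corollary.** The rank of an integer matrix over 𝕜 is at most its rank over ℚ. Betti numbers over 𝕜 are at least those over ℚ. Theorem A(2) therefore forces equality.

A bouquet system of size j contains an induced matching of size j. Conversely, an induced matching is a bouquet system on its own vertex set. This gives the regularity.

If β_{i,W}(G) ≠ 0, then G[W] has a facet R with |W ∖ R| = i. Extend R to a facet R′ of G. Then V ∖ R′ is a minimal vertex cover containing W ∖ R. This bounds the projective dimension from above. The reverse inequality is the standard bound by the heights of the associated primes. ∎

**Proof of Theorem B.** The use of co-pair edges follows Nguyen and Vu [NV].

A *two-pair* is a pair of nonadjacent vertices such that every induced path between them has length two. Every non-complete weakly chordal graph has a two-pair [HHM], and joining it by an edge preserves weak chordality [SS].

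The common neighbours of a two-pair separate its two vertices. So a two-pair of the complement of G is a co-pair edge of G. Hence a weakly chordal graph can be reduced to an edgeless graph by deleting co-pair edges, and it lies in 𝒲.

A co-pair edge remains one in every induced subgraph containing it. Thus 𝒲 is closed under induced subgraphs, and it suffices to treat W = V.

For a biclique system π, define a cochain by

$$\chi_\pi(v_1\wedge\cdots\wedge v_j)=\det\big([v_q\in A_p]\big)_{p,q}.$$

Its value on the boundary of an independent (j+1)-set is the analogous determinant with an extra row of ones. Two of the j + 1 vertices lie in the same A_p ∪ B_p. Being nonadjacent, they lie on the same side and give equal columns. So χ_π is a cocycle.

The entries of **C**_j(G) are the values χ_π(z_M). Every row is nonzero, as one sees by taking M to be a matching belonging to π. It therefore suffices to show that the z_M span the homology and the χ_π span the cohomology. We use induction on |V| + |E(G)|.

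If G ∈ 𝒯, then G is good. A facet R with a nonzero cohomology class pairs nontrivially with some z_M. So R is the root set of a bouquet system π, and R\* = ±χ_π.

Otherwise let e = uv be a co-pair edge, with partition (A, B), such that G − e ∈ 𝒲. Put G′ = G − N[u] − N[v]. Since Λ(G − e)/Λ(G) = u∧v∧Λ(G′), there is an exact sequence

$$\mathcal H_{j-1}(G')\xrightarrow{\ m\mapsto(u-v)\wedge m\ }\mathcal H_j(G)\longrightarrow\mathcal H_j(G-e).$$

No induced matching of G − e covers both u and v. Their partners would lie in B and A respectively, and so would be adjacent. Hence the induced matchings and biclique systems of G − e remain such in G. The first map also sends matching cycles to matching cycles. By exactness and induction, matching cycles span ℋ(G).

Finally, suppose every χ_π annihilates z ∈ ℋ(G). By induction z vanishes in ℋ(G − e), so z = (u−v)∧m. Every biclique system π′ of G′ extends by (A, B) to a biclique system π of G, and χ_{π′}(m) = ±χ_π(z) = 0. By induction m = 0, and so z = 0. ∎
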